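# Boundary regularity and analyticity for fast diffusion in arbitrary bounded domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u$ be a bounded nonnegative solution of $\partial_tu^p=\Delta u$, $1<p<\infty$, with zero Dirichlet data. Jin and Xiong proved that, in a smooth domain, $u$ is smooth in time and $C^{2+p}$ in space up to the boundary. We prove that in every bounded connected open set, $u$ is comparable to the Green function near the boundary, and the quotient is real analytic in time, uniformly up to the boundary. If the boundary is real analytic, then $u=d\,F(x,t,d^{p+1})$, where $d$ is the distance to the boundary and $F$ is real analytic. For integer $p$, the solution is then jointly analytic up to the boundary.

## 1. Introduction

Throughout, $\Omega\subset\mathbb R^n$ is a bounded connected open set, $n\ge1$, $d(x)=\operatorname{dist}(x,\partial\Omega)$, and $1<p<\infty$. We study
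$$
\partial_tu^p=\Delta u\quad\text{in }\Omega\times(0,\infty),\qquad u=0\quad\text{on }\partial\Omega\times(0,\infty).\tag{1.1}
$$
A *solution* is a bounded nonnegative function $u\in L^2_{\rm loc}([0,\infty);H^1_0(\Omega))$, with $u^p\in C([0,\infty);L^1(\Omega))$, that satisfies the equation in distributions. A nonzero solution has an extinction time $T\in(0,\infty)$: $u(t)\ne0$ exactly when $t<T$. We call $p$ *subcritical* if $n\le2$ or $p<\frac{n+2}{n-2}$.

### Known results

Berryman and Holland [BH] asked whether solutions are classical up to the boundary. For smooth $\Omega$, DiBenedetto, Kwong and Vespri [DKV] proved the global Harnack principle $u(t)\asymp d$ and interior analyticity in $x$. The best regularity result known to us is the following.

**Theorem (Jin–Xiong).** *Let $\partial\Omega$ be smooth. If $p$ is an integer, then $u\in C^\infty(\overline\Omega\times(0,T))$. Otherwise $u$ is $C^\infty$ in time and $\partial_t^ku(t)\in C^{2+p}(\overline\Omega)$ for all $k\ge0$ and $0<t<T$.*

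It was proved for subcritical and critical $p$ in [JX1], and for all $p>1$ in [JX2]. See the survey [BF], which assumes $\partial\Omega\in C^{2,\alpha}$, and the recent account in [JTXZ]. In Lipschitz cylinders, Carleson estimates for a restricted range of $p$ are due to Avelin, Gianazza and Salsa [AGS].

### New results

Fix $0\le\eta\in C_c^\infty(\Omega)$, $\eta\not\equiv0$, and define $h$ by
$$
-\Delta h=\eta,\qquad h\in H^1_0(\Omega).
$$
Then $h$ is smooth, positive and bounded in $\Omega$. By Harnack's inequality, $h\asymp\min\{1,G(\cdot,x_*)\}$, where $G$ is the Green function and $x_*\in\Omega$ is fixed. In a smooth domain, $h\asymp d$.

**Theorem 1.** *Let $\Omega$ be any bounded connected open set, let $1<p<\infty$, and let $u$ be a nonzero solution.*

*(a) The maps $t\mapsto u(t)/h\in L^\infty(\Omega)$ and $t\mapsto u(t)\in H_0^1(\Omega)$ are real analytic on $(0,T)$. For every compact $I\subset(0,T)$ there is $C$ such that, on $\Omega\times I$ and for all $k\ge0$,*
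$$
C^{-1}h\le u\le Ch,\qquad |\partial_t^ku|\le C^{k+1}k!\,h,\qquad |\Delta\partial_t^ku|\le C^{k+1}k!\,h^p .\tag{1.2}
$$

*(b) If $p$ is subcritical and $0<\delta<T$, there is $C$ such that, on $\Omega\times[\delta,T)$ and for all $k\ge0$,*
$$
u\ge C^{-1}(T-t)^{\frac1{p-1}}h,\qquad |\partial_t^ku|\le C^{k+1}k!\,(T-t)^{\frac1{p-1}-k}h .\tag{1.3}
$$

**Theorem 2.** *In the same setting, $u$ is real analytic in $\Omega\times(0,T)$, and the following hold.*

*(a) Each $\partial_t^ku(t)/h$, $0<t<T$, extends continuously to the Martin compactification of $\Omega$. If $\Omega$ is Lipschitz, it therefore belongs to $C(\overline\Omega)$.*

*(b) Let $\partial\Omega\in C^\alpha$, where $\alpha>1$ is not an integer. If $p\notin\mathbb N$, assume also $\alpha\le2+p$. Then $t\mapsto u(t)\in C^\alpha(\overline\Omega)$ is real analytic on $(0,T)$.*

*(c) Let $\partial\Omega$ be real analytic. Near every $(x_0,t_0)\in\partial\Omega\times(0,T)$,*
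$$
u(x,t)=d(x)\,F\big(x,t,d(x)^{p+1}\big),\tag{1.4}
$$
*where $F(x,t,\sigma)$ is positive and real analytic near $(x_0,t_0,0)$. On $\partial\Omega$, with $a$ the inner normal derivative of $u$,*
$$
F(x,t,0)=a,\qquad \partial_\sigma F(x,t,0)=\frac{\partial_t(a^p)}{(p+1)(p+2)} .\tag{1.5}
$$
*In particular, if $p$ is an integer, then $u$ is real analytic on $\overline\Omega\times(0,T)$.*

Theorem 2(b) contains the Jin–Xiong theorem, which we do not use. To our knowledge, the time analyticity and the convergent expansion (1.4) are new even in a ball. In general domains, already the bounds $u\asymp h$ and $|u_t|\le Cu$ appear to be new.

**Sharpness.**

- Connectedness is necessary, since different components can become extinct at different times.
- The radius of analyticity $c(T-t)$ given by (1.3) has the optimal order.
- For noninteger $p$ and analytic $\partial\Omega$, (1.4) and (1.5) show that $u(t)$ is no better than $C^{2+p}$ at any boundary point where $a_t\ne0$.
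- The bound $u\asymp h$ is false for $p=1$. It would give $e^{t\Delta}1\le C_t\varphi_1$, where $\varphi_1$ is the first eigenfunction, and hence intrinsic ultracontractivity. That property fails in some bounded planar domains [DS].

### Method

Put $w=u/h$. Since $p>1$, the equation for $w$ comes with a Sobolev inequality in every bounded domain. This yields $w\asymp1$ (Section 3).

The main step is continuity of $t\mapsto w(t)$ in $L^\infty$ (Section 4). The scale-invariant Poincaré inequalities used in [JX2] are unavailable here. Instead, we show by an entropy argument that a sudden drop of $w$ would force further drops at a positive proportion of the larger time scales. This contradicts boundedness.

Continuity then gives time analyticity by maximal regularity (Section 5). For complex time the equation becomes elliptic, which gives Theorem 2 (Section 6).

All constants may depend on $\Omega$, $h$ and $p$.

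## 2. Preliminaries

### Basic properties of solutions

The next lemma is classical; part (ii) is the Bénilan–Crandall estimate [BC]. We include the proof because $\Omega$ is arbitrary.

**Lemma 2.1.** *For every solution $u$:*

*(i) $u^{(p+1)/2}$ and $u^p$ belong to $H^1_{\rm loc}((0,\infty);L^2(\Omega))$;*

*(ii) $t^{-1/(p-1)}u(t)$ is nonincreasing in $t$.*

*Proof.* The equation gives $u^p\in H^1_{\rm loc}([0,\infty);H^{-1})$. Any two solutions satisfy
$$
\frac12\frac d{dt}\|u^p-v^p\|_{H^{-1}}^2=-\int(u^p-v^p)(u-v)\le-c\int\big|u^{\frac{p+1}2}-v^{\frac{p+1}2}\big|^2.\tag{2.1}
$$
In particular, a solution is determined by its initial value. Take $v=u(\cdot+\tau)$ and integrate from a time $s$ at which $u^p$ is differentiable in $H^{-1}$; almost every $s$ qualifies. The difference quotients of $u^{(p+1)/2}$ are then bounded in $L^2(\Omega\times(s,\infty))$. Since $u$ is bounded, (i) follows.

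By (i), we may test the difference of two equations with $\min\{1,(u-v)_+/\varepsilon\}$. Letting $\varepsilon\to0$ shows that $\int(u^p-v^p)_+$ is nonincreasing, so the comparison principle holds. For $\lambda\ge1$, the solution $\lambda^{-1/(p-1)}u(\lambda t)$ starts below $u$ and hence stays below it. This is (ii). ∎

By (ii), a solution that vanishes at some positive time remains zero. Such a time exists: testing with $u^k$ for large $k$ and using Sobolev's inequality gives $\frac d{dt}\int u^{p+k}\le-c(\int u^{p+k})^{(k+1)/(p+k)}$.

### Two linear theorems

Let $B$ be the nonnegative self-adjoint operator of a Dirichlet form $\mathcal E$ on a $\sigma$-finite measure space.

**(U)** (Varopoulos; see [D, Theorem 2.4.2].) Suppose $\|f\|_m^2\le C_0\mathcal E(f,f)$ for some $m>2$. Then $\|e^{-sB}\|_{1\to\infty}\le C(m,C_0)s^{-\nu}$ for all $s>0$, where $\nu=m/(m-2)$.

**(MR)** (Lamberton [L].) Let $1<q<\infty$ and $y(t)=\int_0^te^{-(t-s)B}f(s)\,ds$. Then $\|By\|_q\le C_q\|f\|_q$, with space-time norms over any interval $(0,\tau)$, $\tau\le1$.

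The constant $C_q$ can be chosen independently of $B$. Otherwise the theorem would fail for a direct sum of such operators.

### The ground state transform

We use the transform familiar from [DS]. Set
$$
d\mu=h^{p+1}dx,\qquad V=\eta h^{-p}\in L^\infty(\Omega),
$$
and multiply $\eta$ by a constant so that $\mu(\Omega)=1$. On $\mathcal F=\{f:hf\in H_0^1(\Omega)\}\subset L^2(\mu)$ define
$$
\mathcal E(f,g)=\int\nabla(hf)\cdot\nabla(hg)\,dx,\qquad \mathcal D(f,g)=\int h^2\nabla f\cdot\nabla g\,dx .
$$
We write $\mathcal E(f)=\mathcal E(f,f)$, and likewise for $\mathcal D$.

The form $\mathcal E$ is closed, and compactly supported Lipschitz functions form a core. For such functions, the identity $|\nabla(hf)|^2=h^2|\nabla f|^2+\nabla h\cdot\nabla(hf^2)$ gives
$$
\mathcal E(f)=\mathcal D(f)+\int Vf^2\,d\mu .
$$
By density this holds on $\mathcal F$. Thus $\mathcal E$ and $\mathcal D$ are closures of Markovian forms, and so are Dirichlet forms. Their operators are
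$$
Af=-h^{-p}\Delta(hf),\qquad L=A-V.
$$

Since $h\in H_0^1$, we have $1\in\mathcal F$ and $L1=0$. Hence $P_s=e^{-sL}$ preserves positivity, constants and $\mu$-integrals. Moreover, $\mathcal F\cap L^\infty$ is an algebra closed under composition with Lipschitz functions.

Fix $m\in(2,p+1]$ such that $H^1_0(\Omega)\subset L^m(\Omega)$. This is possible because $p>1$. Put
$$
\nu=\frac m{m-2}>1,\qquad q=2\nu+2 .
$$
Since $\int|f|^md\mu\le\|h\|_\infty^{p+1-m}\int|hf|^mdx$, we obtain
$$
\|f\|^2_{L^m(\mu)}\le C\mathcal E(f)\le C\big(\mathcal D(f)+\|f\|_{L^2(\mu)}^2\big).\tag{2.2}
$$
Applying (U) to $A$ and to $L+1$ gives
$$
\|e^{-sA}\|_{1\to\infty}\le Cs^{-\nu}\quad(s>0),\qquad \|P_s\|_{1\to\infty}\le Cs^{-\nu}\quad(0<s\le1).\tag{2.3}
$$

In particular, $P_1$ is Hilbert–Schmidt, so $L$ has discrete spectrum. Its kernel consists of the constants, because $\Omega$ is connected. Let $\Pi f=\int f\,d\mu$. Then $P_s-\Pi=P_1(P_{s-2}-\Pi)P_1$ tends to zero in the norm $L^1\to L^\infty$ as $s\to\infty$. So there is $s_0>0$ with
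$$
P_{s_0}f\ge\frac12\int f\,d\mu\qquad\text{for all }f\ge0.\tag{2.4}
$$

From now on, $w=u/h$.

## 3. The global Harnack principle

**Lemma 3.1.** *Let $0\le t_-<t_-+\delta<t_+$.*

*(i) If $u\le M$ on $[t_-,t_+]$, then $u\le Ch$ on $[t_-+\delta,t_+]$, where $C=C(M,\delta,t_+-t_-)$.*

*(ii) If $p$ is subcritical and $\int_{t_-}^{t_+}\int u^{p+1}\le M$, then $u\le C(M,\delta)$ on $[t_-+\delta,t_+]$.*

*Proof.* We use De Giorgi's iteration, with $\psi=h$ in (i) and $\psi=1$ in (ii). For $k>0$ put
$$
z=(u-k\psi)_+\in H_0^1,\qquad \Psi=\int_0^ups^{p-1}(s-k\psi)_+\,ds .
$$
Then $\frac p{p+1}z^{p+1}\le\Psi\le u^{p+1}\mathbf 1_{\{z>0\}}$. Since $-\Delta\psi\ge0$,
$$
\frac d{dt}\int\Psi=-\int\nabla u\cdot\nabla z\le-\int|\nabla z|^2 .\tag{3.1}
$$

For $K>0$ define
$$
k_j=K(2-2^{-j}),\quad z_j=(u-k_j\psi)_+,\quad t_j=t_-+\delta(1-2^{-j}),\quad Y_j=\int_{t_j}^{t_+}\!\!\int z_j^{p+1}.
$$
On $\{z_{j+1}>0\}$ we have $z_j\ge(1-k_j/k_{j+1})u\ge2^{-j-2}u$. Integrate (3.1) with $k=k_{j+1}$, and average over starting times in $[t_j,t_{j+1}]$. This gives
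$$
\sup_{[t_{j+1},t_+]}\int z_{j+1}^{p+1}+\int_{t_{j+1}}^{t_+}\!\!\int|\nabla z_{j+1}|^2\le C^{j+1}Y_j,
$$
with $C$ independent of $K$.

Let $m'>2$ satisfy $H^1_0\subset L^{m'}$, and put $\theta=1-2/m'$ and $\gamma=2+(p+1)\theta$. Hölder's inequality gives $\int z^\gamma\le\|z\|_{m'}^2(\int z^{p+1})^\theta$. Therefore
$$
\int_{t_{j+1}}^{t_+}\!\!\int z_{j+1}^\gamma\le C^{j+1}Y_j^{1+\theta}.\tag{3.2}
$$
Note that $\gamma\le p+1$ if and only if $m'\le p+1$.

For (i), take $m'=m$. Then $Y_{j+1}\le M^{p+1-\gamma}C^{j+1}Y_j^{1+\theta}$. Hence $Y_j\to0$ if $Y_0$ is below a threshold independent of $K$. Since $h>0$,
$$
Y_0\le(t_+-t_-)\int(M-Kh)_+^{p+1}\longrightarrow0\qquad(K\to\infty).
$$
Thus $u\le2Kh$ on $[t_-+\delta,t_+]$ for $K$ large.

For (ii), take $m'>p+1$. On $\{z_{j+2}>0\}$ we have $z_{j+1}\ge2^{-j-2}K$, so (3.2) gives
$$
Y_{j+2}\le K^{-(\gamma-p-1)}C^{j+1}Y_j^{1+\theta}.
$$
Since $Y_0\le M$, we get $Y_{2j}\to0$ for $K$ large, and hence $u\le2K$. ∎

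**Lemma 3.2.** *If $0<t_-<t_+$ and $w\le M$ on $[t_-,t_+]$, then on this interval*
$$
w(t)\ge c(M,t_-)\int u(t)^{p+1}dx .
$$

*Proof.* By Lemma 2.1, for almost every $t$ and all $0\le f\in\mathcal F$,
$$
\mathcal E(w,f)=-\int hf\,\partial_tu^p\,dx\ge-\frac p{(p-1)t}\int w^pf\,d\mu .
$$
Hence $\mathcal D(w,f)\ge-K\int wf\,d\mu$, with $K=K(M,t_-)$. Taking $f=P_sf_0$ with $f_0\ge0$ gives
$$
\frac d{ds}\int wP_sf_0\,d\mu\le K\int wP_sf_0\,d\mu .
$$
Therefore $P_sw\le e^{Ks}w$. By (2.4),
$$
w\ge\tfrac12e^{-Ks_0}\int w\,d\mu\ge\tfrac12e^{-Ks_0}M^{-p}\int u^{p+1}dx .
$$
This extends to every $t$, because $u$ is continuous in time in $L^{p+1}(\Omega)$. ∎

Together the two lemmas give $w\asymp1$ on compact subintervals of $(0,T)$.

## 4. Uniform continuity in time

In this section and in Proposition 5.1 we assume
$$
\Lambda^{-1}\le w\le\Lambda,\qquad w_t\le\Lambda\qquad\text{on }\Omega\times I,\quad I=[t_*-\delta,t_*+\delta]\subset(0,T),\tag{4.1}
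$$
where $\delta\le1$. Constants depend only on $\Lambda$, $\delta$, $\Omega$, $h$ and $p$.

By Lemma 2.1(i), $w\in H^1(I;L^2(\mu))$. The equation then shows that $w\in L^2(I;D(A))$ and
$$
pw^{p-1}w_t+Aw=0 .\tag{4.2}
$$

We first isolate two facts about the linear semigroup. The first is an entropy bound in the spirit of Nash [N]. The second rests on an inequality of Donsker and Varadhan [DV].

**Lemma 4.1.** *Let $\rho$ be a probability density for $\mu$ that is bounded above and below by positive constants, and let $\rho_s=P_s\rho$. Call $s$ good if $s\,\mathcal D(\sqrt{\rho_s})\le2\nu$.*

*(i) For all sufficiently small $\tau$, independently of $\rho$, the good $s\in[\tau,\sqrt\tau]$ have $ds/s$-measure at least $\frac14\log(1/\tau)$.*

*(ii) Let $s$ be good, $\Gamma>1$, $0\le z\le Z$, and $\int z\rho_s\,d\mu\ge\varepsilon>0$. Then*
$$
\int z\rho_{\Gamma s}\,d\mu\ge Z\exp\big(-(2\nu\Gamma+1)Z/\varepsilon\big).
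$$

*Proof.* (i) The entropy $H(s)=\int\rho_s\log\rho_s\,d\mu$ is nonnegative by Jensen's inequality, and
$$
H'(s)=-\mathcal D(\rho_s,\log\rho_s)=-4\mathcal D(\sqrt{\rho_s}).
$$
By (2.3), $H(\tau)\le\log(C\tau^{-\nu})\le2\nu\log(1/\tau)$ for small $\tau$. Therefore
$$
\int_\tau^{\sqrt\tau}s\,\mathcal D(\sqrt{\rho_s})\,\frac{ds}s\le\frac\nu2\log\frac1\tau .
$$
The scales that are not good thus have measure at most $\frac14\log(1/\tau)$. The whole interval has measure $\frac12\log(1/\tau)$.

(ii) The pointwise inequality $\nabla(f^2/g)\cdot\nabla g\le|\nabla f|^2$ gives
$$
\frac d{d\sigma}\int\rho_s\log\frac{\rho_s}{\rho_\sigma}\,d\mu=\mathcal D\Big(\frac{\rho_s}{\rho_\sigma},\rho_\sigma\Big)\le\mathcal D(\sqrt{\rho_s}).
$$
Integrating over $s\le\sigma\le\Gamma s$, we obtain $\int\rho_s\log(\rho_s/\rho_{\Gamma s})\,d\mu\le2\nu\Gamma$.

Apply Young's inequality $xy\le x\log x-x+e^y$ with $x=\rho_s/\rho_{\Gamma s}$ and $y=Nz/Z$, where $N>0$. Integrating against $\rho_{\Gamma s}\,d\mu$ gives
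$$
\frac{N\varepsilon}Z\le2\nu\Gamma+\int(e^{Nz/Z}-1)\rho_{\Gamma s}\,d\mu\le2\nu\Gamma+\frac{e^N}Z\int z\rho_{\Gamma s}\,d\mu .
$$
Choose $N=(2\nu\Gamma+1)Z/\varepsilon$. ∎

**Proposition 4.2.** *Assume (4.1). There are $C,\tau_0>0$ such that, for $|t-t_*|\le\delta/2$ and $0<\tau\le\tau_0$,*
$$
\|w(t)-w(t-\tau)\|_\infty\le\omega(\tau):=\frac C{\log\log(1/\tau)} .
$$

*Proof.* Translate time so that the given time is $0$.

*Step 1: comparison of the two time variables.* Put
$$
c_1=\Lambda+1,\qquad c_2=c_1p\Lambda^{p-1}+\Lambda\|V\|_\infty,\qquad f=c_1-w_t,\qquad g=Lw+c_2 .
$$
Then $f\ge1$. By (4.2),
$$
g-pw^{p-1}f=c_2-c_1pw^{p-1}-Vw\in[0,c_2].
$$
Hence there is $\kappa\ge1$, depending only on $\Lambda$, $p$ and $\|V\|_\infty$, with
$$
\kappa^{-1}f\le g\le\kappa f .\tag{4.3}
$$

Fix $\rho$ as in Lemma 4.1. For $t\in I$ and $s\ge0$ define the continuous functions
$$
\Phi(t,s)=\int w(t)\rho_s\,d\mu-c_1t-c_2s,\qquad \phi(t)=\Phi(t,0).
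$$
Along any line with direction $(e_1,e_2)$, $e_1\ne0$, the function $\Phi$ is locally absolutely continuous in $\{s>0\}$. Its derivative is
$$
-\int\big(e_1f(t)+e_2g(t)\big)\rho_s\,d\mu .
$$
The same holds on almost every vertical line. By (4.3) and continuity,
$$
\Phi\text{ is nonincreasing in the directions }(1,0),\ (0,1),\ (\kappa,-1),\ (-1,\kappa).\tag{4.4}
$$

*Step 2: one drop forces another at each good scale.* Set $\Gamma=\kappa(\kappa+2)$ and $Z=2\Lambda+1$. Take $\tau$ small enough for Lemma 4.1(i), and such that $\kappa\Gamma\sqrt\tau\le\delta/2$. Let
$$
\varepsilon=\phi(-\tau)-\phi(0)>0 .
$$
For $s\in[\tau,\sqrt\tau]$ put $z=\int_{-(\kappa+1)s}^0f(t)\,dt$. Then $0\le z\le Z$, and
$$
\int z\rho_\sigma\,d\mu=\Phi(-(\kappa+1)s,\sigma)-\Phi(0,\sigma)\qquad(\sigma\ge0).
$$

By (4.4), we have $\Phi(-(\kappa+1)s,s)\ge\phi(-s)\ge\phi(-\tau)$ and $\Phi(0,s)\le\phi(0)$. Thus
$$
\int z\rho_s\,d\mu\ge\varepsilon .
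$$
Again by (4.4), we have $\Phi(-(\kappa+1)s,\Gamma s)\le\phi(s)$ and $\Phi(0,\Gamma s)\ge\phi(\kappa\Gamma s)$. Thus
$$
\int z\rho_{\Gamma s}\,d\mu\le\phi(s)-\phi(\kappa\Gamma s).
$$
For good $s$, Lemma 4.1(ii) now gives
$$
\phi(s)-\phi(\kappa\Gamma s)\ge Ze^{-C_1/\varepsilon},\qquad C_1=(2\nu\Gamma+1)Z .\tag{4.5}
$$

*Step 3: summation over scales.* The function $\phi$ is nonincreasing, with oscillation at most $Z$ on $[0,\delta/2]$. By (4.5) and Lemma 4.1(i),
$$
\begin{aligned}
\frac Z4e^{-C_1/\varepsilon}\log\frac1\tau
&\le\int_\tau^{\sqrt\tau}\big(\phi(s)-\phi(\kappa\Gamma s)\big)\frac{ds}s\\
&=\int_1^{\kappa\Gamma}\big(\phi(\tau s)-\phi(\sqrt\tau\,s)\big)\frac{ds}s\le Z\log(\kappa\Gamma).
\end{aligned}
$$
So $\varepsilon\le C/\log\log(1/\tau)$ for small $\tau$, uniformly in $\rho$.

Finally, $\varepsilon=\int\big(w(-\tau)-w(0)+c_1\tau\big)\rho\,d\mu$, and the expression in parentheses is nonnegative. The supremum over all admissible $\rho$ is therefore its $L^\infty$ norm. The proposition follows. ∎

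## 5. Analyticity in time

**Proposition 5.1.** *Assume (4.1). There is $\varrho=\varrho(\Lambda,\delta)>0$ such that $w$ extends to a holomorphic map from $\{t\in\mathbb C:|t-t_*|<\varrho\}$ to $L^\infty(\Omega;\mathbb C)$, with $\|w(t)-w(t_*)\|_\infty\le1/(2\Lambda)$.*

*Proof.* For $0<\tau\le\min\{\tau_0,\delta/2\}$, let $t_1=t_*-\tau$ and $J=(t_1,t_*)$. Norms $\|\cdot\|_q$ in this proof refer to $d\mu\,dt$ on $\Omega\times J$. Define
$$
B=\frac1{pw(t_1)^{p-1}}A,\qquad \beta(y)=\Big(\frac{w(t_1)}y\Big)^{p-1},\qquad Sf(t)=\int_{t_1}^te^{-(t-s)B}f(s)\,ds .
$$
Equation (4.2) becomes $w_t+\beta(w)Bw=0$. The map $\beta$ is holomorphic and uniformly Lipschitz on the ball $\|y-w(t_1)\|_\infty<1/(2\Lambda)$ of complex $L^\infty$.

The operator $B$ is associated with $\mathcal E$ on $L^2(pw(t_1)^{p-1}\mu)$, and this measure is uniformly comparable to $\mu$. By (2.2), (U) and interpolation, $\|e^{-sB}\|_{q\to\infty}\le Cs^{-\nu/q}$. Since $1-(\nu+1)/q=\frac12$, Hölder's inequality and (MR) give
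$$
\sup_{t\in\overline J}\|Sf(t)\|_\infty\le C\tau^{1/2}\|f\|_q,\qquad \|BSf\|_q\le C\|f\|_q,\qquad \|BSf\|_2\le C\|f\|_2 .\tag{5.1}
$$
The constant does not depend on $\tau$.

*Step 1: integrability of $Aw$.* Let $y=(t-t_1)w$ and $f=y_t+By\in L^2$. Then $y=Sf$, and
$$
f=w+(1-\beta(w))BSf .
$$
By Proposition 4.2, $\|1-\beta(w)\|_\infty\le C\omega(\tau)$. Fix $\tau=\tau_1$ so small that $(1-\beta(w))BS$ has norm at most $\frac12$ on both $L^2$ and $L^q$. The Neumann series for $f$ then converges in both spaces, so $\|f\|_q\le2\|w\|_q$. Consequently
$$
\|Aw\|_{L^q(\Omega\times(t_*-\tau_1/2,t_*);\,d\mu\,dt)}\le C .\tag{5.2}
$$

*Step 2: a complex parameter.* We use Angenent's parameter trick [A]. Now let $\tau\le\tau_1/2$, with the corresponding $t_1,J,B,\beta,S$. By (5.2), $\|Bw\|_q\le C$.

For $\lambda\in\mathbb C$ with $|\lambda-1|<\tau$, we seek $W=w+Sf$ solving
$$
W_t+\lambda\beta(W)BW=0,\qquad W(t_1)=w(t_1).\tag{5.3}
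$$
This is the fixed point equation
$$
f=\mathcal T_\lambda f:=\big[1-\lambda\beta(w+Sf)\big]BSf+\big[\beta(w)-\lambda\beta(w+Sf)\big]Bw .
$$
For small $\tau$, the map $\mathcal T_\lambda$ is defined on the closed unit ball of complex $L^q$ and is holomorphic in $(\lambda,f)$. With $W_i=w+Sf_i$,
$$
\mathcal T_\lambda f_1-\mathcal T_\lambda f_2=[1-\lambda\beta(W_1)]BS(f_1-f_2)-\lambda[\beta(W_1)-\beta(W_2)]BW_2 .
$$
Hence (5.1) gives
$$
\|\mathcal T_\lambda0\|_q\le C\tau,\qquad \|\mathcal T_\lambda f_1-\mathcal T_\lambda f_2\|_q\le C\big(\omega(\tau)+\tau^{1/2}\big)\|f_1-f_2\|_q .
$$
Fix $\tau$ so small that $\mathcal T_\lambda$ is a uniform contraction of the unit ball. Its fixed point $f_\lambda$ is a uniform limit of Picard iterates, and so is holomorphic in $\lambda$. Therefore $\lambda\mapsto W_\lambda(t_*)\in L^\infty$ is holomorphic. We may also assume that $\|W_\lambda(t_*)-w(t_*)\|_\infty\le C\tau^{1/2}\le1/(2\Lambda)$.

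For real $\lambda$, the function $W_\lambda$ is real, positive and bounded. By (5.3), $hW_\lambda\in L^2(J;H^1_0)$ solves $\partial_tv^p=\lambda\Delta v$ with $v(t_1)=u(t_1)$. So does $u(t_1+\lambda(t-t_1))$. By the uniqueness argument (2.1) they agree, and thus
$$
W_\lambda(t_*)=w\big(t_*+(\lambda-1)\tau\big).
$$
This proves the proposition with $\varrho=\tau^2$. ∎

**Proof of Theorem 1(a).** By Lemmas 3.1(i), 3.2 and 2.1(ii), condition (4.1) holds with uniform $\Lambda$ and $\delta$ when $t_*$ ranges over a compact subset of $(0,T)$.

On the disc of Proposition 5.1 we have $\operatorname{Re}w\ge1/(2\Lambda)$. Hence $w^p$ is also holomorphic and bounded there. The identity
$$
u(t)=-(-\Delta)^{-1}\big[h^p\,\partial_tw^p(t)\big]\tag{5.4}
$$
holds for almost every real $t$ in the disc, and therefore throughout the disc. It shows that $u$ is holomorphic with values in $H_0^1$, and that each $u(t)$ is continuous in $\Omega$. Cauchy's estimates for $w$ and $w^p$ give (1.2). ∎

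**Proof of Theorem 1(b).** Let $Y=\int u^{p+1}$ and $E=\int|\nabla u|^2$. Part (a) justifies the computation of [BH]:
$$
Y'=-\frac{p+1}pE,\qquad E'=-2p\int u^{p-1}u_t^2,\qquad E^2=\Big(p\int u^pu_t\Big)^2\le-\frac p2YE' .
$$
It follows that $EY^{-2/(p+1)}$ is nonincreasing. By Sobolev's inequality it is bounded below by a positive constant. Moreover,
$$
\big(Y^{\frac{p-1}{p+1}}\big)'=-\frac{p-1}pEY^{-\frac2{p+1}},\qquad Y(T)=0 .
$$
Hence $Y(t)\asymp(T-t)^{(p+1)/(p-1)}$ on $[T/2,T)$.

For $0<\ell\le T/8$ consider the solution
$$
u_\ell(s)=\ell^{-1/(p-1)}u\big(T+\ell(s-4)\big),\qquad s\ge0 .
$$
It satisfies $\int u_\ell(s)^{p+1}\asymp(4-s)^{(p+1)/(p-1)}$ on $[0,4)$, uniformly in $\ell$. Lemmas 3.1(ii), 3.1(i) and 3.2 give, in turn,
$$
u_\ell\le C\ \text{ on }[1,4],\qquad u_\ell\le Ch\ \text{ on }[2,4],\qquad u_\ell\ge ch\ \text{ on }[2,\tfrac72].
$$
Together with Lemma 2.1(ii), these bounds give (4.1) for $u_\ell$ on $[\frac52,\frac72]$, with $\Lambda$ independent of $\ell$. Proposition 5.1 yields $|\partial_s^ku_\ell(3)|\le C^{k+1}k!\,h$.

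Scaling back proves (1.3) at $t=T-\ell$. Part (a) covers the remaining times. ∎

## 6. Proof of Theorem 2

### Part (a)

By (5.4), $\partial_t^kw=-A^{-1}\partial_t^{k+1}w^p$. It therefore suffices to show that $A^{-1}f$ extends continuously whenever $f\in L^\infty$. We have
$$
A^{-1}f(x)=\int k_xf\,d\mu,\qquad k_x(y)=\frac{G(x,y)}{h(x)h(y)} .
$$
By (2.3), $\|e^{-sA}\|_{q\to\infty}\le C\min\{s^{-\nu/q},s^{-\nu}\}$, which is integrable on $(0,\infty)$. So $A^{-1}:L^q(\mu)\to L^\infty$ is bounded. By duality, the functions $k_x$ are bounded in $L^{q'}(\mu)$, where $q'>1$ is the conjugate exponent.

Let $x_j\in\Omega$ converge to a Martin boundary point. By definition, $G(x_j,\cdot)/G(x_j,x_*)$ converges locally uniformly to a positive harmonic function $K$ determined by that point. Hence $h(x_j)/G(x_j,x_*)\to\int K\eta\,dx>0$.

Thus $k_{x_j}$ converges pointwise to $K/(h\int K\eta\,dx)$. By Vitali's theorem it converges in $L^1(\mu)$, which gives the continuous extension. For Lipschitz domains the Martin compactification is $\overline\Omega$ [HW]. ∎

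### Part (b)

We work on a complex disc from Proposition 5.1, shrinking it finitely many times. Let $\gamma$ be the fractional part of $\alpha$. By (5.4) and the global $C^{1,\gamma}$ estimate [GT, Theorems 8.33 and 8.34], $u(t)$ is bounded in $C^{1+\gamma}(\overline\Omega)$.

If $\alpha>2$, then $h\in C^\alpha(\overline\Omega)$, and $\nabla h\ne0$ on $\partial\Omega$ by Hopf's lemma. Suppose $u(t)$ is bounded in $C^\sigma(\overline\Omega)$ for some $\sigma\in\{1+\gamma,\dots,\alpha-1\}$. Using $h$ as a coordinate near $\partial\Omega$, we see that $w=u/h$ is bounded in $C^{\sigma-1}$. Since $\operatorname{Re}w\ge1/(2\Lambda)$, so is $w^p$. By Cauchy's formula, so is $\partial_tw^p$ on a smaller disc.

Also $h^p\in C^{\sigma-1}$, because either $p\in\mathbb N$ or $\sigma-1\le\alpha-2\le p$. Schauder estimates applied to (5.4) now bound $u(t)$ in $C^{\sigma+1}$.

After finitely many steps, $u(t)$ is bounded in $C^\alpha(\overline\Omega)$. It is holomorphic in $t$ for each $x$, so by Cauchy's formula its Taylor series converges in $C^\alpha(\overline\Omega)$. ∎

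### Part (c) and interior analyticity

Use analytic normal coordinates $(y,r)$ centred at $x_0$, with $y\in\mathbb R^{n-1}$ and $r=d(x)$. Then
$$
\Delta=\partial_r^2+b(y,r)\partial_r+Q(y,r,\partial_y),
$$
where $Q$ has order two in $y$ and all coefficients are analytic. The equation reads
$$
u_{rr}=-bu_r-Qu+r^p\,\partial_t\big[(u/r)^p\big].\tag{6.1}
$$

*Step 1: analyticity in $(y,t)$.* Write $t=t_0+\tau_1+i\tau_2$ and $X=(y,\tau_1,\tau_2,r)\in\mathbb R^{n+2}$. By Proposition 5.1 and part (b), near $X=0$ the function $u$ is $C^2$ up to $\{r=0\}$, with $\operatorname{Re}(u/r)\ge c>0$ and $|u|+|u_t|\le Cr$. Being holomorphic in $t$, it is harmonic in $(\tau_1,\tau_2)$. It therefore solves the elliptic equation
$$
\mathcal Pu=p\,r^{p-1}(u/r)^{p-1}\partial_{\tau_1}u,\qquad \mathcal P=\Delta+\partial_{\tau_1}^2+\partial_{\tau_2}^2 .\tag{6.2}
$$

We use localized translations, as in [EPS]. Let $\mathbb B_\varepsilon\subset\mathbb R^{n+2}$ be the ball of radius $\varepsilon$ about $0$, and let $\mathbb B_\varepsilon^+=\mathbb B_\varepsilon\cap\{r>0\}$. Choose a smooth domain $U$ with $\mathbb B_\varepsilon^+\subset U\subset\mathbb B_{2\varepsilon}^+$, and $\chi\in C_c^\infty(\mathbb B_\varepsilon)$ equal to $1$ near $0$. For small $\xi\in\mathbb R^n$, the map
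$$
\Theta_\xi(X)=X+\chi(X)(\xi,0,0)
$$
is a diffeomorphism of $\overline U$ that preserves $r$. Moreover, $u\circ\Theta_\xi=u$ on $\partial U$.

Let $\mathcal P_\xi$ and $D_\xi$ be the pullbacks of $\mathcal P$ and $\partial_{\tau_1}$ by $\Theta_\xi$. Their coefficients are built from the analytic coefficients of $\mathcal P$ evaluated at $\Theta_\xi(X)$, from $(D\Theta_\xi)^{-1}$, and from $D^2\Theta_\xi$. They therefore extend holomorphically to small $\xi\in\mathbb C^n$, with values in $L^\infty(U)$.

Let $\mathcal Y=W^{2,n+3}(U)\cap W_0^{1,n+3}(U)$, with complex values. Since $\mathcal Y\subset C^1(\overline U)$ and $\operatorname{dist}(X,\partial U)\le r$, the map $v\mapsto v/r$ is bounded from $\mathcal Y$ to $L^\infty$. Hence
$$
\mathcal G(\xi,v)=\mathcal P_\xi(u+v)-p\,r^{p-1}\Big(\frac{u+v}r\Big)^{p-1}D_\xi(u+v)
$$
is holomorphic from a neighbourhood of $0$ in $\mathbb C^n\times\mathcal Y$ to $L^{n+3}(U)$. By (6.2), $\mathcal G(0,0)=0$. Its derivative in $v$ at that point is
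$$
v\mapsto\mathcal Pv-pu^{p-1}\partial_{\tau_1}v-p(p-1)u^{p-1}\frac{u_t}u\,v .
$$

The lower order coefficients are bounded independently of $\varepsilon$. Testing with $\bar v$ and using Poincaré's inequality shows that this operator is injective for small $\varepsilon$. It is a compact perturbation of the isomorphism $\mathcal P:\mathcal Y\to L^{n+3}$, so it is invertible.

The holomorphic implicit function theorem gives a unique small solution $v(\xi)$ of $\mathcal G(\xi,v)=0$, holomorphic in $\xi$. For real $\xi$, the function $u\circ\Theta_\xi-u$ solves the same equation and tends to $0$ in $\mathcal Y$ as $\xi\to0$. So it equals $v(\xi)$ for small real $\xi$.

Restrict to the points $X=(0,0,0,r)$, $0\le r\le r_0$, where $\chi=1$. We conclude that
$$
\zeta=(y,t-t_0)\longmapsto u(\zeta,\cdot)\in C^1([0,r_0])\tag{6.3}
$$
extends holomorphically to a polydisc $|\zeta|<2R$ in $\mathbb C^n$. Here $|\cdot|$ is the maximum norm.

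At an interior point of an arbitrary $\Omega$, the same argument applies in Cartesian coordinates. There we take $U$ to be a small ball, write the nonlinearity as $pu^{p-1}\partial_{\tau_1}u$, and translate in all directions $(x,\tau_1)$. The required $C^2$ regularity follows from (5.4) and interior elliptic estimates. This proves that $u$ is analytic in $\Omega\times(0,T)$.

*Step 2: the normal variable.* Put $a(\zeta)=u_r(\zeta,0)$, so that $a(0)>0$. Shrink $R$ and $r_0$ so that $\operatorname{Re}u_r\ge c>0$ and the coefficients in (6.1) are holomorphic on the region considered. By the identity theorem, the integrated form of (6.1) holds for complex $\zeta$. Hence so does (6.1), and $u_{rr}$ is continuous and bounded for $|\zeta|\le R$, $0\le r\le r_0$.

We will substitute $r=\lambda s$ and treat $\lambda$ and $\lambda^{p+1}$ as independent parameters. We use a weighted norm of the kind used by Nagumo and Walter for the Cauchy–Kovalevskaya theorem [W]. Let
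$$
\vartheta(\zeta,s)=1-\frac{|\zeta|}R-\frac s2,\qquad \mathcal O=\{(\zeta,s):0\le s\le1,\ \vartheta>0\}.
$$
Let $\mathcal X$ be the Banach space of continuous functions on $\mathcal O$ that are holomorphic in $\zeta$ and have finite norm $\|f\|=\sup\vartheta^{1/2}|f|$. Define
$$
\mathcal If(\zeta,s)=\int_0^sf(\zeta,s')\,ds',\qquad \mathcal Mf=s^{-1}\mathcal I^2f .
$$

Cauchy's estimates on polydiscs of radius $R\vartheta/2$ give $|\nabla_\zeta^jf|\le C\vartheta^{-j-1/2}\|f\|$ for $j\le2$. We integrate in $s$, using that $\vartheta$ decreases in $s$ and that $\mathcal Mf$ is an average of $\mathcal If$. This gives
$$
|\mathcal If|+|\mathcal Mf|\le C\|f\|,\qquad \|\nabla_\zeta\mathcal Mf\|+\sum_{j=0}^2\|\nabla_\zeta^j\mathcal I^2f\|\le C\|f\| .\tag{6.4}
$$

Define
$$
\begin{aligned}
\mathcal N(f,\lambda,\sigma)={}&-\lambda\, b(y,\lambda s)(a+\mathcal If)-\lambda^2Q(y,\lambda s,\partial_y)(as+\mathcal I^2f)\\
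&+\sigma\, p\,s^p(a+\mathcal Mf)^{p-1}\partial_t(a+\mathcal Mf).
\end{aligned}
$$
By (6.4), $\mathcal N$ is holomorphic from a neighbourhood of $0$ in $\mathcal X\times\mathbb C^2$ to $\mathcal X$. It vanishes identically when $\lambda=\sigma=0$. So the equation $f=\mathcal N(f,\lambda,\sigma)$ has a unique small solution $f_{\lambda,\sigma}$, holomorphic in $(\lambda,\sigma)$ near $0$. The function
$$
F(\zeta,\lambda,\sigma)=a(\zeta)+(\mathcal I^2f_{\lambda,\sigma})(\zeta,1)
$$
is holomorphic for $|\zeta|<R/2$ and small $(\lambda,\sigma)$. It is real for real arguments.

For small real $\lambda>0$, put $f(\zeta,s)=\lambda u_{rr}(\zeta,\lambda s)$. Then $\|f\|\le C\lambda$, and
$$
as+\mathcal I^2f=\lambda^{-1}u(\zeta,\lambda s).
$$
Equation (6.1) says exactly that $f=\mathcal N(f,\lambda,\lambda^{p+1})$. By uniqueness, $f=f_{\lambda,\lambda^{p+1}}$. Taking $s=1$ gives
$$
u(\zeta,\lambda)=\lambda F(\zeta,\lambda,\lambda^{p+1}).
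$$
Since $(y,r)$ are analytic coordinates, this is (1.4).

Finally, $f_{0,0}=0$ and $\partial_\sigma f_{\lambda,\sigma}|_{(0,0)}=s^p\partial_t(a^p)$. Integrating twice in $s$ gives (1.5). ∎
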